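\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mV}{\mathbb V}
\newcommand{\co}{\mathscr O}
\newcommand{\hco}{\widehat{\mathscr O}}
\newcommand{\cB}{\mathscr B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathscr T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\oR}{\overline R}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\ket}{\mathrm{k\acute et}}
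\newcommand{\pket}{\mathrm{prok\acute et}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The $p$-adic Simpson correspondence beyond the small case]
{On the $p$-adic Simpson correspondence:\\ beyond the small case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to decide how far the smallness condition can be relaxed in the global $p$-adic Simpson correspondence of Abbes and Gros \cite{ag2} when the variety is not proper. We remove the condition entirely in dimension one, and we show that in general its constant $1/(p-1)$ cannot be lowered. Our conventions, and the results of $p$-adic Hodge theory that we use, are stated in \S\ref{not}. Section \ref{cur} is a preliminary on the \'etale cohomology of non-proper curves.

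Let $C$ be a complete algebraically closed extension of $\mQ_p$, and let $X$ be a smooth rigid space over $C$ with a normal crossings divisor $D$, possibly empty. By a generalized representation we mean a vector bundle on the pro-Kummer-\'etale site of $(X,D)$. In \cite{ag2}, which develops an idea of Faltings \cite{fa}, $X$ has a log smooth model $\fX$ equipped with a deformation over Fontaine's first order thickening of $\co_C$. The main theorem is an equivalence between certain generalized representations and the solvable Higgs bundles, compatible with cohomology (\cite{ag2} 12.26 and 12.34). Solvable Higgs bundles are locally small: their field is divisible by $p^\varepsilon$ for some $\varepsilon>1/(p-1)$ (\cite{ag2} 15.8). The same constant occurs in the later versions of the global correspondence \cite{wa,ahlb,sw}. For proper $X$, smallness has been removed by Faltings for curves \cite{fa}, and by Heuer in every dimension when $D=\emptyset$ \cite{he2}. Without properness, Bhatt and Zhang identify generalized representations with Higgs bundles twisted by a gerbe on the cotangent bundle (\cite{bh} \S4). On a curve, Heuer has shown that every differential form is the Higgs field of a generalized representation of rank one (\cite{he1} 1.3).

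Our main result \eqref{main} concerns an arbitrary connected smooth separated curve $X$ which is not proper. It may be an affinoid, a covering of Drinfeld's half-plane, or the analytification of an affine curve, with no growth condition at infinity. For every $D$ we construct an exact tensor equivalence
\[
\mV\colon\{\text{Higgs bundles on }(X,D)\}\xrightarrow{\ \sim\ }
\{\text{generalized representations on }(X,D)\}
\]
which preserves spectral curves and cohomology. It requires neither a model nor a bound on the field. In the situation of \cite{ag2}, it can be chosen to extend the functor of Abbes and Gros, read on the pro-Kummer-\'etale site. It depends on non-canonical choices, and we do not claim that it commutes with \'etale localization, as their functor does.

The functor $\mV$ twists a Higgs bundle by an invertible module over its spectral algebra. This method is due to Heuer \cite{he2}. It goes back to the twisted inverse image of \cite{fa}, and its relation with the Higgs--Tate torsor is studied in \cite{agt}. On one spectral curve, a suitable module exists because the $\rH^2$ of a non-proper curve vanishes. The difficulty is to choose these modules on all spectral curves at once, additively in the field, and in agreement with the small correspondence. In the proper case Heuer uses the Picard variety, which is not available here. In \S\ref{exp}, extending his use of rigidifications, we rigidify the modules at all classical points simultaneously. The problem then becomes that of splitting an extension of discrete Galois modules, and we solve it in \S\ref{gal}. The key fact for affinoids is that the kernel of this extension is an injective module \eqref{gal4}. Section \ref{cor} deduces the correspondence.

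The last two sections show that nothing similar holds in higher dimension. Forms which are not the Higgs field of any generalized representation of rank one were found on affine spaces and polydiscs by Heuer \cite{he1}, and the case of Stein spaces is studied in \cite{egn}. We determine the size at which such forms appear. They exist on every smooth affinoid of dimension $\geq 2$ for the exponent $\varepsilon=0$ \eqref{obs3}, which is exactly the boundary of the local correspondence. In \S\ref{opt} we construct, for every $p$, a smooth scheme of relative dimension $2p$ over the Witt vectors which carries such a form for the exponent $\varepsilon=1/(p-1)$ \eqref{opt3}. So the inequality $\varepsilon>1/(p-1)$ cannot even be replaced by $\varepsilon\geq 1/(p-1)$. The authors of \cite{ahlb} remark, using supersingular elliptic curves, that smallness is optimal for their isomorphism of moduli spaces. That example does not restrict equivalences of categories, which exist on proper curves. We leave open the best constant for non-affine models of dimension $2\leq d<2p$.

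\section{Notations and conventions}\label{not}

{\em Rigid spaces are separated and are regarded as adic spaces. A curve is a rigid space of pure dimension one. A principal unit is a section $u$ such that $u-1$ is locally topologically nilpotent.}

\subsection{}\label{not1}
We fix a prime $p$ and a complete algebraically closed extension $C$ of $\mQ_p$, with valuation $v$ normalized by $v(p)=1$. We choose a generator $\gamma=(\zeta_{p^n})_n$ of $\mZ_p(1)$ and use it to drop Tate twists. We put
\[
\zeta=\zeta_p,\qquad \lambda=\zeta-1,\qquad \mu=\mu_{p^\infty}(C),
\]
so that $v(\lambda)=1/(p-1)$. The group $1+\mathfrak m_C$ is divisible. We can therefore fix a homomorphism $\Exp\colon C\to 1+\mathfrak m_C$ which extends the exponential series on $\{v>1/(p-1)\}$. We have $\log\circ\Exp=\mathrm{id}$, because the difference is a homomorphism from a torsion group to $C$.

\subsection{}\label{not2}
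Let $X$ be a smooth rigid space over $C$ and $D$ a strict normal crossings divisor. In this article $D$ is empty unless $X$ is a curve. We denote by $\cM$ the associated logarithmic structure, by $\Omega$ the sheaf $\Omega^1_X(\log D)$ and by $\cT$ its dual. Let
\[
\nu\colon (X_\pket,\hco)\to (X_\ket,\co)
\]
be the projection from the pro-Kummer-\'etale site, with its completed structure sheaf, to the Kummer \'etale site \cite{dllz}. For $D=\emptyset$ these are the pro-\'etale and \'etale sites.

A {\em generalized representation} is a finite locally free $\hco$-module. A {\em Higgs bundle} is a vector bundle $E$ on $X_\ket$ with a linear map $\theta\colon E\to E\otimes\Omega$ such that $\theta\wedge\theta=0$. We write $\mathbb K^\bullet(E)$ for its Dolbeault complex $E\to E\otimes\Omega\to\cdots$.

\subsection{}\label{not3}
For a section $T$ of $\cM^{\rm gp}$, for instance a unit, let $Q_T$ be the $\mZ_p(1)$-torsor of compatible systems of $p$-power roots of $T$. Let $E$ be a vector bundle and $g$ an automorphism of $E$ with $g-1$ locally topologically nilpotent. We put
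\[
V(E,T,g)=Q_T\times^{\mZ_p(1)}\nu^*E,
\]
where $\gamma$ acts on $E$ by $g$. This is a generalized representation.

\subsection{}\label{not4}
We use the following results of Rodr\'iguez Camargo (\cite{rc} 1.0.3 and \S3; see also \cite{he2} \S4 when $D=\emptyset$).
\begin{itemize}
\item[(a)] We have $\nu_*\hco=\co$, and there is an isomorphism $\rR^1\nu_*\hco\simeq\Omega$ which sends the class of $Q_T$ to $\dlog T$. In particular $\nu^*$ is fully faithful on vector bundles.
\item[(b)] Every generalized representation $V$ has a canonical Higgs field $\theta_V\colon V\to V\otimes\Omega$. It is functorial in $V$, and compatible with tensor products and inverse images.
\item[(c)] We have $\theta_V=0$ if and only if $V\simeq\nu^*E$ for a vector bundle $E$ on $X_\ket$.
\item[(d)] We have $\rR^q\nu_*V=0$ for $q>\dim X$.
\item[(e)] The canonical field of $V(E,T,g)$ is $\log(g)\otimes\dlog T$.
\end{itemize}
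The field $\theta_V$ is defined by the action of the Lie algebra of the Galois group of a toric tower. So (e) is its definition when $T$ is a monomial in the coordinates of a chart, and this fixes its sign. The general case of (e) follows by inverse image from $X\times\mathbb G_m$ along the graph of a unit.

\subsection{}\label{not5}
Suppose that $X$ is the generic fibre of a formal scheme $\fX$ as in (\cite{ag2} 12.1), and let $\Omega_\fX$ be the module of logarithmic differentials of $\fX$. The Higgs fields of \cite{ag2} have coefficients in $\xi^{-1}\Omega_\fX$, where $\xi$ generates the ideal of Fontaine's thickening. Since $\co_C(1)=p^{1/(p-1)}\xi\co_C$ (\cite{ag1} 9.18), in our normalization
\begin{equation}\label{not5a}
\xi^{-1}\Omega_\fX=\lambda\,\Omega_\fX.
\end{equation}
Thus a form $\omega$, viewed as a Higgs field on $\co$, is small in the sense of (\cite{ag2} 15.6) if it lies in $p^\varepsilon\lambda\Omega_\fX$ for some $\varepsilon>1/(p-1)$.

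\begin{defi}\label{not6}
A form $\omega\in\Gamma(X,\Omega)$ is {\em realizable} if it is the canonical field of a generalized representation of rank one.
\end{defi}

Realizable forms constitute a group, and they remain realizable after inverse image. All the correspondences mentioned in the introduction preserve the rank and the characteristic polynomial of the field. No functor with this property can be defined on $(\co,\omega)$ unless $\omega$ is realizable.

\section{\'Etale cohomology of non-proper curves}\label{cur}

\subsection{}\label{cur1}
A rigid space is {\em quasi-Stein} if it is an increasing union of affinoid open subspaces $U_n$ such that the maps $\co(U_{n+1})\to\co(U_n)$ have dense image. A coherent sheaf then has no higher cohomology, and its global sections are dense in its sections over each $U_n$ \cite{ki}. A space which is finite over a quasi-Stein space is quasi-Stein. By a theorem of Liu and van der Put \cite{lp}, a connected smooth curve is either proper or quasi-Stein. In particular, if it is quasi-compact and not proper, it is affinoid.

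\subsection{}\label{cur2}
Let $U$ be a smooth affinoid curve. It is an open subspace of a smooth proper curve \cite{vdp}, and $\rH^q(U_\et,\mZ/p^n)=0$ for $q\geq 2$ (\cite{be2} \S6.1). It follows that $\rH^q(U,\mu)=0$ for $q\geq2$ and that $\rH^1(U,\mu)$ is divisible.

Let $\co^1$ be the \'etale sheaf of principal units. On any rigid space the sequence
\begin{equation}\label{cur2a}
0\to\mu\to\co^1\xrightarrow{\log}\co\to0
\end{equation}
is exact: locally, a function $f$ is the logarithm of any $p^n$-th root of $\exp(p^nf)$, for $n$ large. On $U$ we obtain an exact sequence
\begin{equation}\label{cur2b}
\co(U)\xrightarrow{\delta}\rH^1(U,\mu)\to\rH^1(U,\co^1)\to0,
\end{equation}
in which the kernel of $\delta$ is open.

\begin{lem}\label{cur3}
Let $U\subset U'$ be smooth affinoid curves such that $\co(U')$ has dense image in $\co(U)$. Then $\rH^1(U',\mu)\to\rH^1(U,\mu)$ is surjective.
\end{lem}

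By density, the image contains $\delta(\co(U))$. In view of \eqref{cur2b} for $U$ and $U'$, it suffices to show that the $\co^1$-torsor induced by a $\mu_{p^n}$-torsor $P$ on $U$ extends to $U'$.

We may assume that $U$ is non-empty and that $U'$ is contained in a connected smooth proper curve $Y$. We use the following consequence of semistable reduction \cite{bl}. The complement of $U$ in the Berkovich space of $Y$ has finitely many connected components $H_j$. Each $H_j$ is attached to $U$ along finitely many disjoint open annuli, its ends, which can be shrunk towards $U$.

Each $H_j$ contains a classical point $\sigma_j\notin U'$. Suppose indeed that $H_j\subset U'$. Take a rational function $\varphi$ on $Y$ whose only pole is a point $y\in H_j$, and $\psi\in\co(U')$ such that $\psi\varphi$ is regular and non-zero at $y$. If $\varphi_i\in\co(U')$ tends to $\varphi$ on $U$, then $\psi\varphi_i$ tends to $\psi\varphi$ on $H_j$ by the maximum principle. This is impossible, since $\psi\varphi_i$ vanishes at $y$.

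Rational functions are dense in $\co(U)$, and units close to $1$ are $p^n$-th powers. So $P$ is the Kummer torsor of a rational function $f$ on $Y$ whose divisor on $U$ is divisible by $p^n$. Shrink the ends so that they contain neither the $\sigma_j$ nor any zero or pole of $f$. In each end choose a concentric closed annulus $A$, and a coordinate $z_A$ of the end whose absolute value decreases towards $U$. On $A$, the function $f$ is the product of a constant, a principal unit and a power $z_A^{m_A}$.

Complete each end of $H_j$ to an open disc with coordinate $z_A$ and centre $y_A$. This gives a connected smooth proper curve $Y_j\supset H_j$. The group of points of its Jacobian is divisible, so there is a rational function $f_j$ on $Y_j$ with
\[
\operatorname{div}(f_j)\equiv\sum_{A\subset H_j}m_A\,(y_A-\sigma_j)\pmod{p^n}.
\]
It defines a $\mu_{p^n}$-torsor $P_j$ on $H_j-\{\sigma_j\}$. On the smallest closed disc with centre $y_A$ containing $A$, the function $f_j$ is the product of a constant, a principal unit, $z_A^{m_A}$, and the $p^n$-th power of a meromorphic function. The Kummer torsor of a principal unit induces the trivial $\co^1$-torsor. Hence $P$ and $P_j$ induce isomorphic $\co^1$-torsors on $A$. Gluing along the annuli $A$, we obtain an $\co^1$-torsor on the complement of the $\sigma_j$ in $Y$, which contains $U'$.

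\begin{prop}\label{cur4}
Let $Z$ be a smooth quasi-Stein curve. Then $\rH^q(Z,\mu)=0$ for $q\geq2$, and $\Ext^1_\mZ(\mQ,\rH^1(Z,\mu))=0$.
\end{prop}

Indeed, with the notation of \ref{cur1}, we have $\rR\Gamma(Z,\mu)=\rR\varprojlim_n\rR\Gamma(U_n,\mu)$. The groups $\rH^0(U_n,\mu)$ are artinian. The groups $A_n=\rH^1(U_n,\mu)$ are divisible \eqref{cur2}, with surjective transition maps \eqref{cur3}. Both systems therefore satisfy the Mittag-Leffler condition. This proves the first assertion and shows that $\rH^1(Z,\mu)=\rR\varprojlim_nA_n$. Consequently
\[
\rR\Hom_\mZ(\mQ,\rH^1(Z,\mu))=\rR\varprojlim_{m}\rR\varprojlim_n A_n,
\]
where the $m$-th transition map is multiplication by $m$. We may compute this limit along the diagonal $m=n$, where the transition maps are surjective. It is thus concentrated in degree $0$.

\section{Exponentials of the Higgs--Tate torsor}\label{exp}

\subsection{}\label{exp1}
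In \S\ref{exp}--\S\ref{cor}, $X$ is a connected smooth quasi-Stein curve and $D$ is a reduced divisor on $X$. A {\em discrete set} means a Zariski closed subset of dimension zero.

A {\em coordinate} on an open subspace $U$ is a section $T\in\Gamma(U,\cM^{\rm gp})$ such that $\dlog T$ is a basis of $\Omega$. Let $\partial_T$ be the dual basis. We denote by $\cP_T$ the $\nu^*\cT$-torsor induced from $Q_T$ by $\gamma\mapsto\partial_T$.

If $U$ is quasi-Stein, $\cT$ has no higher cohomology on $U_\ket$ (\ref{cur1} and \cite{dllz} \S4.3). By \ref{not4}(a), we then have
\[
\rH^1(U_\pket,\nu^*\cT)=\Gamma(U,\Omega\otimes\cT)=\co(U),
\]
and $\cP_T$ has class $1$. We fix a $\nu^*\cT$-torsor $\cP$ of class $1$ on $X$, and call it the {\em Higgs--Tate torsor}. A {\em frame} on $U$ is a coordinate $T$ together with an isomorphism $\cP|U\simeq\cP_T$. Frames exist locally on $X$. For each $x\in X(C)$ we fix the germ of a frame at $x$, and write $\partial_x$ for the corresponding basis of $\cT_x$.

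\subsection{}\label{exp2}
By an {\em algebra} we mean a commutative $\co_X$-algebra $B$ which is locally free of finite rank. Let $\pi\colon Z_B\to X$ be the associated finite morphism. The curve $Z_B$ may be singular or non-reduced. We put
\[
\Lambda(B)=\Gamma(X,B\otimes\Omega)=\Hom_{\co_X}(\cT,B).
\]
We write $\cB=\nu^*B$, and $\cB^1$ for its sheaf of principal units. Let $\mu_B$ be the sheaf of roots of unity of $p$-power order in $B$, on $X_\ket$ or on $X_\et$. On $X_\et$ it is $\pi_*\mu$, and the functor $\pi_*$ is exact (\cite{hu} \S2.6).

We denote by $\widetilde B$ the algebra of the normalization of $(Z_B)_{\rm red}$, which is a smooth quasi-Stein curve. It depends functorially on $B$, because every irreducible component of $Z_B$ dominates $X$. The map $\mu_B\to\mu_{\widetilde B}$ is injective, and is bijective outside a discrete set.

\begin{lem}\label{exp3}
The sequence $0\to\nu^{-1}\mu_B\to\cB^1\xrightarrow{\log}\cB\to0$ is exact on $X_\pket$.
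\end{lem}

Let $W=\varprojlim W_i$ be a log affinoid perfectoid object over which $B$ is free. Such objects form a basis of the site, and $\varinjlim B(W_i)$ has dense image in the Banach algebra $\cB(W)$ (\cite{dllz} \S5.3 and \S5.4). An element of $\cB(W)$ is therefore the sum of an element on which $\exp$ converges and an element of some $B(W_i)$. The latter is a logarithm locally on $W_{i,\et}$, by \eqref{cur2a} and the exactness of finite direct images. So $\log$ is surjective.

If $\log u=0$, then $u^{p^n}=1$ for large $n$, since $\log$ is injective near $1$. Hence $u$ is a linear combination of orthogonal idempotents with coefficients in $\mu$. By density and Newton's approximation, these idempotents come from some $B(W_i)$.

\begin{defi}\label{exp4}
Let $\omega\in\Lambda(B)$ and $U\in X_\ket$. An {\em exponential} of $\omega$ over $U$ is a $\cB^1$-torsor $\cL$ on $U_\pket$, together with an isomorphism of $\cB$-torsors $\log_*\cL\simeq\omega_*\cP|U$.
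\end{defi}

We have $\rR\nu_*\nu^{-1}\mu_B=\mu_B$ (\cite{dllz} \S5.1). By \ref{exp3}, the isomorphisms between two exponentials of $\omega$ thus form a $\mu_B$-torsor on $U_\ket$.

Suppose given a frame, and a principal unit $u$ of $B$ with $\log u=\omega(\partial_T)$. The torsor induced from $Q_T$ by $\gamma\mapsto u$ is then an exponential of $\omega$, which we denote by $\cL(u)$. Such a unit $u$ exists locally on $X_\et$.

\subsection{}\label{exp5}
Let $x\in X(C)$. The stalk $B_x$ is a finite product of local rings with residue field $C$. Each $b\in B_x$ is uniquely a sum $c+n$, where $c$ is constant on each factor and $n$ lies in the radical. The series $\exp(n)$ converges over a small neighbourhood of $x$. We put
\[
\Exp(b)=\Exp(c)\exp(n).
\]
This defines a homomorphism $B_x\to B_x^\times$ which is a section of $\log$ and is functorial in $B$. Using the frame fixed at $x$, we obtain the germ of an exponential
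\[
r_x(\omega)=\cL\bigl(\Exp(\omega(\partial_x))\bigr).
\]
It is additive in $\omega$ and functorial in $B$.

\begin{defi}\label{exp6}
A {\em rigidified exponential} of $\omega\in\Lambda(B)$ is an exponential $\cL$ of $\omega$ over $X$, together with an isomorphism of germs $\cL_x\simeq r_x(\omega)$ for every $x\in X(C)$.
\end{defi}

No compatibility is required between the different points. A rigidified exponential has no non-trivial automorphism, since a section of $\mu_B$ is determined by its germs at classical points. We denote by $R(B,\omega)$ the set of isomorphism classes, and we put
\[
R(B)=\coprod_{\omega\in\Lambda(B)}R(B,\omega),\qquad R_0(B)=R(B,0).
\]
The contracted product makes $R(B)$ an abelian group, functorial in $B$, and $R_0(B)$ is the kernel of the homomorphism $R(B)\to\Lambda(B)$.

\begin{lem}\label{exp7}
Let $S\subset X$ be a non-empty discrete set and $j\colon X-S\to X$ the inclusion.
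\begin{itemize}
\item[{\rm(i)}] We have $\rH^2(X_\et,\mu_B)=0$, and $\rH^q(X_\et,j_!j^*\mu_B)=0$ for $q\neq1$.
\item[{\rm(ii)}] There are exact sequences, functorial in $B$,
\begin{gather}
\prod_{x\in X(C)}\mu_{B,x}\to R_0(B)\to\rH^1(X_\et,\mu_B)\to0,\label{exp7a}\\
0\to\prod_{x\in X(C)-S}\mu_{B,x}\to R_0(B)\to\rH^1(X_\et,j_!j^*\mu_B)\to0.\label{exp7b}
\end{gather}
\end{itemize}
\end{lem}

(i) The inclusions $j_!j^*\mu_B\subset\mu_B\subset\mu_{\widetilde B}$ have cokernels supported on discrete sets, and such sheaves are acyclic. In degrees $q\geq2$ the three sheaves therefore have the cohomology $\rH^q(Z_{\widetilde B},\mu)$, which vanishes by \ref{cur4}. The sheaf $j_!j^*\mu_B$ has no non-trivial global section, because every component of $Z_B$ meets $\pi^{-1}(S)$.

(ii) An element of $R_0(B)$ is the class of a $\mu_B$-torsor on $X_\ket$ with the germ of a trivialization at each classical point. Being trivial near $D$, this torsor is a torsor on $X_\et$. Conversely, an \'etale torsor is trivial near each classical point. This gives \eqref{exp7a}. The last group in \eqref{exp7b} classifies the \'etale torsors trivialized at the points of $S$, and these objects have no automorphisms by (i). This gives \eqref{exp7b}.

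\begin{prop}\label{exp8}
For every $\omega\in\Lambda(B)$, the set $R(B,\omega)$ is non-empty. If $\widetilde\omega$ is the image of $\omega$ in $\Lambda(\widetilde B)$, the map $R(B,\omega)\to R(\widetilde B,\widetilde\omega)$ is bijective.
\end{prop}

For $U\in X_\et$, consider the exponentials of $\omega$ over $U$ whose germ at every point lying over some $x\in D$ is isomorphic to $r_x(\omega)$. They exist locally on $X_\et$, and any two are locally isomorphic. This holds near $D$ by definition, and elsewhere by the remarks following \ref{exp4}. They thus form a gerbe on $X_\et$ with band $\mu_B$, which has a global object by \ref{exp7}(i). At a classical point outside $D$, all germs of exponentials of $\omega$ are isomorphic. So this object can be rigidified.

The two sets in the second assertion are now torsors under $R_0(B)$ and $R_0(\widetilde B)$. Choose $S$ such that $\mu_B=\mu_{\widetilde B}$ outside $S$. Then \eqref{exp7b} shows that $R_0(B)\to R_0(\widetilde B)$ is an isomorphism.

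\section{Additive families of exponentials}\label{gal}

\subsection{}\label{gal1}
We keep the notation of \S\ref{exp}. A {\em covering} is a connected smooth curve $Z$ with a finite morphism $\pi\colon Z\to X$. We write $R(Z)$, $R_0(Z)$ and $\Lambda(Z)$ for the groups attached to $\pi_*\co_Z$.

Fix a geometric point of $X$ over a non-classical point. Every covering is \'etale there. The coverings equipped with a lift of this point form a cofiltered system, as one sees by normalizing a component of a fibre product. The Galois coverings are cofinal. Let $\Pi$ be the projective limit of their groups. Each pointed covering $Z$ corresponds to an open subgroup $\Pi_Z$. Passing to the limit and using \ref{exp8}, we obtain an exact sequence of discrete $\Pi$-modules
\begin{equation}\label{gal1a}
0\to\oR_0\to\oR\to\oL\to0.
\end{equation}

\begin{lem}\label{gal2}
Let $Z'\to Z$ be a morphism of coverings which is Galois with group $G$. Then $R_0(Z')^G=R_0(Z)$ and $R(Z')^G=R(Z)$, and $\rH^q(G,R_0(Z'))=0$ for $q\geq1$.
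\end{lem}

Let $B'$ and $B$ be the two algebras. Choose a non-empty discrete set $S$ outside which $Z'\to X$ is \'etale. Over $X-S$, the group $G$ acts freely on the geometric fibres of $Z'$. The first term of \eqref{exp7b} for $B'$ is therefore a coinduced $G$-module, and its invariants are the first term for $B$.

For the same reason, one sees on stalks that $\rR\Gamma(G,j_!j^*\mu_{B'})=j_!j^*\mu_B$. Taking cohomology on $X_\et$ and using \ref{exp7}(i), we get
\[
\rR\Gamma\bigl(G,\rH^1(X_\et,j_!j^*\mu_{B'})\bigr)=\rH^1(X_\et,j_!j^*\mu_B).
\]
The assertions on $R_0$ now follow from \eqref{exp7b}. The assertion on $R$ follows because $\Lambda(Z')^G=\Lambda(Z)$ and $R(Z)\to\Lambda(Z)$ is surjective.

\begin{lem}\label{gal3}
For every covering $Z$, we have $\Ext^1_\mZ(\mQ,R_0(Z))=0$. If $X$ is affinoid, $R_0(Z)$ is divisible.
\end{lem}

Indeed, by \eqref{exp7a}, $R_0(Z)$ is an extension of $\rH^1(Z,\mu)$ by a divisible group. We apply \ref{cur4} and \ref{cur2}.

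\begin{prop}\label{gal4}
{\rm(i)} The sequence \eqref{gal1a} splits.

{\rm(ii)} If $X$ is affinoid, $\oR_0$ is an injective discrete $\Pi$-module. Consequently, every splitting of \eqref{gal1a} over a $\Pi$-submodule of $\oL$ extends to $\oL$.
\end{prop}

(i) Let $Z$ be a pointed Galois covering with group $G$, and let $\omega\in\Lambda(Z)$. By \ref{gal3}, the map $\mQ\to\Lambda(Z)$, $a\mapsto a\omega$, lifts to $R(Z)$. The lift extends to a $\Pi$-linear map $\mQ[G]\to\oR$. Taking the direct sum over all pairs $(Z,\omega)$, we obtain a discrete $\mQ[\Pi]$-module $F$ and a $\Pi$-linear map $F\to\oR$ such that $F\to\oL$ is surjective. Discrete $\mQ[\Pi]$-modules are semisimple, so the last map has a $\Pi$-linear section.

(ii) The modules $\mZ[G]$, with $Z$ and $G$ as above, generate the category of discrete $\Pi$-modules. By Baer's criterion, it suffices to extend to $\mZ[G]$ every $\Pi$-linear map from a left ideal $I\subset\mZ[G]$ to $\oR_0$. By \ref{gal2}, such a map takes its values in $M=R_0(Z)$. Put $A=\mZ[G]/I$. As $M$ is divisible \eqref{gal3}, the obstruction lies in
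\[
\Ext^1_{\mZ[G]}(A,M)=\rH^1(G,\Hom_\mZ(A,M)).
\]
Applying \ref{gal2} to all the subgroups of $G$, we see that $M$ is cohomologically trivial. Now if $M$ is cohomologically trivial and $\Ext^1_\mZ(A,M)=0$, then $\Hom_\mZ(A,M)$ is cohomologically trivial (\cite{se2} IX \S5, Theorems 8 and 9). So the obstruction vanishes.

Finally, a partial splitting differs from the splitting given by (i) by a map with values in $\oR_0$. This map extends to $\oL$ by injectivity.

\begin{cor}\label{gal5}
There are additive sections $s_B\colon\Lambda(B)\to R(B)$, for all algebras $B$, which are functorial in $B$. Suppose that $X$ is affinoid, and that functorial additive sections $e_B$ are given on subgroups $\Lambda'(B)\subset\Lambda(B)$ forming a subfunctor. Then the $s_B$ can be chosen to extend the $e_B$.
\end{cor}

Choose a splitting of \eqref{gal1a}; in the second case, choose one which extends the limit of the $e_Z$. For a covering $Z$, choose a pointing and take $\Pi_Z$-invariants. By \ref{gal2}, this gives a section $s_Z$. Since the splitting is $\Pi$-linear, $s_Z$ does not depend on the pointing and is functorial in $Z$.

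For an algebra $B$, the curve $Z_{\widetilde B}$ is a finite disjoint union of coverings, so $s_{\widetilde B}$ is defined. Let $s_B(\omega)$ be the unique element of $R(B,\omega)$ with image $s_{\widetilde B}(\widetilde\omega)$ \eqref{exp8}. Additivity, functoriality and agreement with $e_B$ follow from this uniqueness.

\subsection{}\label{gal6}
An {\em integral structure} on $\cP$ consists of an invertible $\hco^+$-submodule $\cT^+\subset\nu^*\cT$ which generates $\nu^*\cT$, and a reduction $\cP^+$ of $\cP$ to a $\cT^+$-torsor. We require that near each classical point there be a frame for which $\partial_T\in\cT^+$ and $\cP^+$ is induced from $Q_T$. When an integral structure is given, we take the germs fixed in \ref{exp1} to be of this kind.

We then say that $\omega\in\Lambda(B)$ is {\em small} if there is $\varepsilon>1/(p-1)$ such that, for every local section $t$ of $\cT^+$, the eigenvalues of $\omega(t)$ have valuation at least $\varepsilon$ at every point of rank one. The small elements form a subgroup $\Lambda'(B)$, functorial in $B$. For such an $\omega$, the exponential series defines a homomorphism $\exp\circ\,\omega\colon\cT^+\to\cB^1$, and
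\[
e_B(\omega)=(\exp\circ\,\omega)_*\cP^+
\]
is an exponential of $\omega$. It is canonically rigidified, because $\Exp(\omega(\partial_x))=\exp(\omega(\partial_x))$. The maps $e_B$ are additive and functorial, so \ref{gal5} applies to them.

\subsection{}\label{gal7}
Suppose that $X$ comes from a model $\fX$ with a deformation, as in (\cite{ag2} 10.1). Over each small affine of the model, Abbes and Gros define a torsor of liftings under $\Hom(\Omega_\fX,\xi\widehat{\oR})$, equivariant under the fundamental group (\cite{ag2} \S10). Here, and only here, $\oR$ denotes their ring, the normalization in a universal covering of the complement of $D$. This covering is pro-Kummer-\'etale on the generic fibre, and their torsors are functorial in the affine. They therefore define a torsor $\cP^+$ on $X_\pket$ under
\[
\cT^+=(\xi^{-1}\Omega_\fX)^\vee\otimes\hco^+ .
\]
A chart provides a section of $\cP^+$ over its toric tower, on which $\gamma$ acts by the translation $\pm\partial_T$ (\cite{ag1} \S10). We choose the sign of the identification \eqref{not5a} so that this is $+\partial_T$. Then $(\cT^+,\cP^+)$ is an integral structure on the induced $\nu^*\cT$-torsor, which we take as $\cP$.

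\section{The correspondence on curves}\label{cor}

\subsection{}\label{cor1}
We keep the notation of \S\ref{exp} and fix sections $s_B$ as in \ref{gal5}. Let $\cL(B,\omega)$ be the rigidified exponential of class $s_B(\omega)$. It is unique up to a unique isomorphism. For $f\colon B\to B'$ and $\omega,\omega'\in\Lambda(B)$, there are thus unique isomorphisms of rigidified exponentials
\begin{equation}\label{cor1a}
f_*\cL(B,\omega)\simeq\cL(B',f(\omega)),\qquad
\cL(B,\omega)\times^{\cB^1}\cL(B,\omega')\simeq\cL(B,\omega+\omega').
\end{equation}
By uniqueness, they are compatible with composition, associativity and commutativity.

\subsection{}\label{cor2}
By a {\em polynomial} we mean an expression $\chi=y^n+a_1y^{n-1}+\dots+a_n$ with $a_i\in\Gamma(X,\Omega^{\otimes i})$. Its zero scheme in the total space of $\Omega$ defines an algebra $B_\chi$, with a tautological element $\omega_\chi\in\Lambda(B_\chi)$. A field $\theta$ satisfies $\chi(\theta)=0$ if and only if it is multiplication by $\omega_\chi$ for an action of $B_\chi$, and this action is then unique. By the Cayley--Hamilton theorem, every Higgs bundle is killed in this sense by its characteristic polynomial. The same holds for a generalized representation $V$ with the field $\theta_V$, whose characteristic polynomial is defined on $X$ by \ref{not4}(a).

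A {\em spectral datum} for a Higgs bundle $(E,\theta)$ is a pair $(B,\omega)$, with an action of $B$ on $E$ such that $\theta$ is multiplication by $\omega$. Given one, we put
\begin{equation}\label{cor2a}
\mV(E)=\cL(B,\omega)\times^{\cB^1}\nu^*E.
\end{equation}
This is a generalized representation, since it is locally isomorphic to $\nu^*E$. Up to a canonical isomorphism it does not depend on the datum. Indeed, finitely many data all receive a map from $(B_\chi,\omega_\chi)$ for a suitable $\chi$, and we apply \eqref{cor1a}. A morphism between Higgs bundles killed by $\chi$ is the same as a $B_\chi$-linear map, so $\mV$ is a functor.

\begin{lem}\label{cor3}
Let $U\in X_\ket$, let $W$ be a generalized representation over $U$ with an action of $B$, and let $\cL$ be an exponential of $\omega\in\Lambda(B)$ over $U$. The canonical field of $\cL\times^{\cB^1}W$ is induced by $\theta_W+\omega$.
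\end{lem}

The field $\theta_W$ is $B$-linear by functoriality, so the statement makes sense. It is local, and we may assume that $\cL=\cL(u)$. Then $\cL\times^{\cB^1}W$ is a quotient of $W\otimes_{\hco}V(B,T,u)$. The field of $V(B,T,u)$ is $\log(u)\dlog T=\omega$ by \ref{not4}(e). We conclude by \ref{not4}(b).

\begin{teo}\label{main}
Let $X$ be a connected smooth curve over $C$ which is not proper, and let $D$ be a reduced divisor on $X$.
\begin{itemize}
\item[{\rm(i)}] The functor $\mV$ is an exact tensor equivalence from the category of all Higgs bundles on $(X,D)$ to the category of all generalized representations on $(X,D)$. It preserves ranks and characteristic polynomials.
\item[{\rm(ii)}] For every Higgs bundle $E$ and every $q\geq0$, there is a functorial isomorphism of sheaves
\[
\rR^q\nu_*\mV(E)\simeq\mathscr H^q(\mathbb K^\bullet(E)).
\]
\item[{\rm(iii)}] Suppose that $X$ is quasi-compact and that $\cP$ has an integral structure. The sections $s_B$ can then be chosen so that there is a functorial isomorphism
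\[
\mV(E)\simeq\cP^+\times^{\cT^+}\nu^*E,\qquad t\in\cT^+\text{ acting by }\exp(\theta(t)),
\]
for all $(E,\theta)$ whose characteristic polynomial $\chi$ has small $\omega_\chi$.
\end{itemize}
\end{teo}

The curve $X$ is quasi-Stein \eqref{cur1}, so the preceding constructions apply.

(i) Fix a polynomial $\chi$ and an object $U$ of $X_\ket$. Put $(B,\omega)=(B_\chi,\omega_\chi)$ and $\cL=\cL(B,\omega)|U$. We claim that twisting by $\cL$ gives an exact equivalence between the Higgs bundles and the generalized representations over $U$ which are killed by $\chi$.

Let $E$ be such a Higgs bundle. The canonical field of $\nu^*E$ is zero. By \ref{cor3}, that of $\cL\times^{\cB^1}\nu^*E$ is multiplication by $\omega$. It therefore has the same characteristic polynomial as $\theta$ and is killed by $\chi$.

Conversely, let $V$ be killed by $\chi$, with $B$ acting through $\theta_V$. The inverse torsor $\cL^{-1}$ is an exponential of $-\omega$. By \ref{cor3}, the canonical field of $\cL^{-1}\times^{\cB^1}V$ vanishes. By \ref{not4}(c) and (a), this module is $\nu^*E$ for a vector bundle $E$ with an action of $B$. We give $E$ the Higgs field $\omega$.

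The two constructions are mutually inverse and preserve short exact sequences. On both sides the morphisms are the $B$-linear maps; for generalized representations this is the functoriality of $\theta_V$. This proves the claim. Taking $U=X$ and letting $\chi$ vary, we see that $\mV$ is an exact equivalence.

If $(B,\omega)$ and $(B',\omega')$ are spectral data for $E$ and $E'$, then $(B\otimes B',\omega\otimes1+1\otimes\omega')$ is a spectral datum for $E\otimes E'$. The isomorphisms \eqref{cor1a} give $\mV(E\otimes E')\simeq\mV(E)\otimes\mV(E')$, compatibly with associativity and commutativity. Finally $\mV(\co,0)=\hco$, since $s_\co(0)=0$.

(ii) Let $\chi$ kill $E$, and let $U\in X_\ket$. For $q=0,1$, the groups $\rH^q(U_\pket,\mV(E))$ and $\mathbb H^q(U_\ket,\mathbb K^\bullet(E))$ are the Yoneda groups $\Ext^q$ of the unit object by $\mV(E)$ and by $E$, in the two categories over $U$. The middle term of any such extension is killed by $y\chi$. The claim in (i), applied to $y\chi$, thus identifies the two groups, functorially in $U$ and $E$. We pass to the associated sheaves. For $q\geq2$, both sides vanish by \ref{not4}(d).

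(iii) The curve $X$ is affinoid \eqref{cur1}. By \ref{gal5} we can choose the $s_B$ to extend the sections $e_B$ of \ref{gal6}. The assertion then follows from \eqref{cor2a}.

\begin{rema}\label{cor5}
In the situation of \ref{gal7}, every solvable Higgs bundle is locally small (\cite{ag2} 15.8), and so satisfies the hypothesis of \ref{main}(iii). The functor of Abbes and Gros takes the kernel of the total Higgs field on the tensor product of $E$ with a Higgs--Tate algebra (\cite{ag2} 12.23). That algebra consists of functions on the torsor $\cP^+$. The kernel consists of the $E$-valued functions $f$ such that $f(P+t)=\exp(-\theta(t))f(P)$, which are the sections of $\cP^+\times^{\cT^+}\nu^*E$. So \ref{main}(iii) says that $\mV$ extends their functor, formed on $X_\pket$.
\end{rema}

\section{An obstruction in higher dimension}\label{obs}

In this section and the next, $D$ is empty. The cyclic algebra in the following lemma is an analogue in characteristic zero of the Azumaya algebra of differential operators used by Ogus and Vologodsky \cite{ov}.

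\begin{lem}\label{obs1}
Let $U$ be a smooth rigid space, $T$ a unit and $g$ a principal unit on $U$. Suppose that $p^{-1}\log(g)\dlog T$ is realizable. Then there is a vector bundle $E$ of rank $p$ on $U$ with endomorphisms $h$ and $b$ such that
\begin{equation}\label{obs1a}
h^p=g,\qquad b^p=T,\qquad bh=\zeta hb.
\end{equation}
\end{lem}

Put $A=\co_U[h]/(h^p-g)$, and let $\sigma$ be the automorphism of $A$ with $\sigma(h)=\zeta h$. The element $h$ is a principal unit and $\log h=p^{-1}\log g$. By \ref{not4}(e), the canonical field of $V=V(A,T,h)$ is the scalar $p^{-1}\log(g)\dlog T$.

Local sections of $V$ are classes $[q,a]$ with $q\in Q_T$ and $a\in\nu^*A$, subject to $[q\gamma,a]=[q,ha]$. The point $q$ gives a root $T^{1/p}(q)$, and $T^{1/p}(q\gamma)=\zeta\,T^{1/p}(q)$. The formulas
\[
h[q,a]=[q,ha],\qquad b[q,a]=[q,T^{1/p}(q)\sigma(a)]
\]
therefore define endomorphisms of $V$, and they satisfy \eqref{obs1a}. Let $L$ realize the given form. By \ref{not4}(b) and (c), we have $V\otimes L^{-1}\simeq\nu^*E$. The two endomorphisms descend to $E$ by \ref{not4}(a).

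\subsection{}\label{obs2}
Let $F$ be a complete valued extension of $C$ with residue field $\kappa$. Let $a\in\co_F$, and suppose that $z^p-z-\overline a$ is irreducible over $\kappa$. The polynomial $\lambda^{-p}((1+\lambda z)^p-1)$ is monic with integral coefficients, and it reduces to $z^p-z$. Hence
\[
F'=F\bigl((1+\lambda^pa)^{1/p}\bigr)
\]
is an unramified extension of degree $p$, with residue field $\kappa'=\kappa[z]/(z^p-z-\overline a)$. In particular $1+\lambda^pa$ is not a $p$-th power in $F$. Moreover, if a unit of $\co_F$ is a norm from $F'$, its reduction is a norm from $\kappa'$.

\begin{teo}\label{obs3}
Let $X$ be a smooth affinoid of dimension $d\geq2$. There are power-bounded functions $f$ and $x$ on $X$ such that $\lambda f\,dx$ is not realizable.
\end{teo}

Let $Y$ be an irreducible component of dimension $d$ of the canonical reduction of $X$, and let $\kappa$ be its function field. There is a point of $X$ above the generic point of $Y$ whose completed residue field $F$ has residue field $\kappa$ (\cite{be1} 2.4.4).

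Take a non-constant $x_0\in\co(Y)$. It has a pole along a prime divisor of a normal projective model of $\kappa$. At a general closed point of this divisor, choose regular parameters of which the first defines the divisor. They give a surjective valuation $w\colon\kappa^\times\to\mZ^d$, for the lexicographic order, such that the first component of $w(x_0)$ is negative.

The values of the non-zero elements of $\co(Y)$ generate $\mZ^d$. As $d\geq2$, there are $\overline x,\overline y\in\co(Y)$ whose values are linearly independent modulo $p$. Multiplying $\overline y$ by a large power of $x_0^p$, we may also assume that $\overline a=\overline x\,\overline y$ satisfies $w(\overline a)<0$. The values $w(\overline x)$ and $w(\overline a)$ are independent modulo $p$.

Let $z$ be a root of $z^p-z=\overline a$. For any extension $w'$ of $w$ to $\kappa'=\kappa(z)$, we have $p\,w'(z)=w(\overline a)\notin p\mZ^d$. So $\kappa'/\kappa$ has degree $p$, the extension $w'$ is unique, and its value group is $\mZ^d+\mZ\,w(\overline a)/p$. The norms from $\kappa'$ therefore have their values in $p\mZ^d+\mZ\,w(\overline a)$. In particular $\overline x$ is not a norm.

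Lift $\overline x$ and $\overline y$ to power-bounded functions $x$ and $y$, and put $g=1+\lambda^pxy$. Then
\[
\frac1p\log(g)\frac{dx}{x}=\lambda f\,dx,\qquad
f=\frac{\lambda^{p-1}}{p}\,y\sum_{n\geq1}\frac{(-\lambda^pxy)^{n-1}}{n},
\]
and $f$ is power-bounded. Suppose that this form is realizable. Apply \ref{obs1} on $\{|x|=1\}$ with $T=x$, and take the fibre at the point above. The cyclic algebra of degree $p$ over $F$ defined by \eqref{obs1a} then has a module of dimension $p$, so it is split. Hence $x$ is a norm from $F(g^{1/p})$. By \ref{obs2}, $\overline x$ is a norm from $\kappa'$, which is a contradiction.

\begin{rema}\label{obs4}
If $X$ is the generic fibre of a smooth affine formal scheme $\fX$, the form of \ref{obs3} lies in $\lambda\Omega_\fX=\xi^{-1}\Omega_\fX$. Suppose that $\fX$ has toric coordinates $T_i$. Every form $\sum a_i\dlog T_i$ in $p^\varepsilon\xi^{-1}\Omega_\fX$ with $\varepsilon>0$ is then realized by $\bigotimes_iV(\co,T_i,\exp a_i)$. In every rank, the local Simpson functor is defined on topologically nilpotent fields (\cite{ahlb} \S2.1). Theorem \ref{obs3} shows that this range is the best possible on every such $\fX$ of dimension $\geq2$.
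\end{rema}

\begin{cor}\label{obs5}
Let $X$ be a connected smooth quasi-Stein space. There is an equivalence between Higgs bundles and generalized representations on $X$ which preserves ranks and characteristic polynomials if and only if $\dim X\leq1$.
\end{cor}

The case of dimension $0$ is trivial, and that of dimension $1$ is \ref{main}. Suppose that $\dim X\geq2$, and let $U$ be a non-empty affinoid of an exhaustion as in \ref{cur1}. The module $\Omega(U)$ is generated by finitely many forms $\dlog T_i$, where the $T_i$ are units. By the open mapping theorem and the formula in \ref{obs4}, the realizable forms constitute an open subgroup of $\Omega(U)$. It is a proper subgroup by \ref{obs3}. So it does not contain the image of $\Omega(X)$, which is dense.

\section{Optimality of the global smallness condition}\label{opt}

\subsection{}\label{opt1}
In this section, $k$ is an algebraically closed field of characteristic $p$, $W=W(k)$, and $C$ is the completed algebraic closure of $W[1/p]$. Let $G$ be a cyclic group of order $p$ with generator $\sigma$.

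We use the construction of Godeaux and Serre \cite{se1}: there is a smooth projective complete intersection $\Sigma$ of relative dimension $2$ over $W$ on which $G$ acts freely. Let us recall it. The group $G$ acts on $P=\mathbb P(W[G]^3)$, of relative dimension $3p-1$, and the fixed locus in the special fibre has dimension $2$. Embed $P/G$ in a projective space. By Bertini's theorem, $3p-3$ general hyperplanes cut out in its special fibre a smooth surface which misses the image of the fixed locus. We lift these hyperplanes to $W$, and let $\Sigma$ be the inverse image of their intersection in $P$.

Being a complete intersection of dimension $2$, the surface $\Sigma_C$ is connected and satisfies $\rH^1(\Sigma_C,\co)=0$.

\subsection{}\label{opt2}
Let $\Phi(u)=1+u+\dots+u^{p-1}$ and $N=W[u]/(\Phi)$, with $\sigma$ acting by multiplication by $u$. Let $\mathbf A$ be the affine space over $W$ whose points are the pairs $(x,y)\in N\oplus N^\vee$. The Liouville form $\vartheta=\langle y,dx\rangle$ on $\mathbf A$ is $G$-invariant. It therefore descends to
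\[
X_0=(\mathbf A\times_W\Sigma)/G,
\]
which is a smooth quasi-projective $W$-scheme of relative dimension $2p$. With the logarithmic structure of its special fibre, $X_0$ satisfies the hypotheses of (\cite{ag2} 10.1), a deformation being given by base change from $W$. Let $\fX$ be the $p$-adic completion of $X_0\otimes_W\co_C$, and $X$ its generic fibre.

Put $c=\lambda^p/\Phi'(\zeta)$. Since $\Phi'(\zeta)=p\zeta^{-1}/\lambda$, we have $v(c)=2/(p-1)$. By \eqref{not5a},
\begin{equation}\label{opt2a}
c\,\vartheta\in\Gamma\bigl(\fX,\ p^{\frac1{p-1}}\xi^{-1}\Omega_\fX\bigr).
\end{equation}

\begin{teo}\label{opt3}
The form $c\,\vartheta$ is not realizable on $X$. In particular, no correspondence preserving ranks and characteristic polynomials is defined on all the Higgs bundles on $\fX$ which satisfy the smallness condition of {\rm(\cite{ag2} 15.6)} with the exponent $\varepsilon=1/(p-1)$.
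\end{teo}

We first restrict the form to a product of eigenlines. In $N\otimes\co_C$, the vector $e=\Phi(u)/(u-\zeta)$ satisfies $\sigma e=\zeta e$. Let $e'\in N^\vee\otimes\co_C$ be evaluation at $u=\zeta$. Then $\sigma e'=\zeta^{-1}e'$ and $\langle e',e\rangle=\Phi'(\zeta)$. Let $A$ be the affinoid with algebra $C\langle z^{\pm1},s\rangle$, on which $G$ acts by $\sigma(z,s)=(\zeta z,s)$. The map
\[
(z,s)\mapsto(ze,\ sz^{-1}e')
\]
is integral and $G$-equivariant. It induces a morphism $U=(A\times\Sigma_C^{\rm an})/G\to X$. The functions $s$ and $T=z^p$ are defined on $U$, and the inverse image of $c\,\vartheta$ is
\[
c\,\Phi'(\zeta)\,s\dlog z=\frac1p\log(g)\dlog T,\qquad g=\exp(\lambda^ps).
\]

Suppose that $c\,\vartheta$ is realizable, and let $(E,h,b)$ be given by \ref{obs1} on $U$. The $G$-torsor $A\times\Sigma_C^{\rm an}\to U$ is obtained by adjoining the root $z$ of $T$. Letting $z$ act by $b$, we view $E$ as the direct image of a vector bundle $M$ on $A\times\Sigma_C^{\rm an}$. This bundle has rank one, because $E$ has rank $p$ and the product is connected. By \eqref{obs1a}, $h$ is an automorphism of $M$ which is semilinear for a generator $\tau$ of $G$, and $h^p=g$.

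By relative GAGA \cite{ko}, $M$ and $h$ are algebraic over $\co(A)$. Let $F$ be the completion of $C(s)$ for the Gauss norm, and extend scalars to the principal ideal domain $\Gamma=F\langle z^{\pm1}\rangle$. The Picard scheme of $\Sigma_C$ is \'etale, since $\rH^1(\Sigma_C,\co)=0$. Hence $M_\Gamma\simeq M_0\otimes_C\Gamma$ for a line bundle $M_0$ on $\Sigma_C$, whose class is unique and so is fixed by $\tau$. Choose a $\tau$-semilinear automorphism $h_0$ of $M_0$. Its $p$-th power is a constant, and after scaling we may assume that $h_0^p=1$. Then $h=w\cdot(h_0\otimes\tau)$ for some $w\in\Gamma^\times$. The relation $h^p=g$ becomes
\begin{equation}\label{opt3a}
g=\prod_{i=0}^{p-1}w(\zeta^iz).
\end{equation}

Every unit of $\Gamma$ has a unique factorization
\[
w=a\,z^m\,w_+w_-,\qquad a\in F^\times,\quad m\in\mZ,
\]
where $w_\pm$ is a principal unit of $F\langle z^{\pm1}\rangle$ such that $w_+-1$ involves only positive powers of $z$, and $w_--1$ only negative powers. Indeed, a unit is a monomial times a principal unit. The latter is factored by successive approximation, by splitting a Laurent series into its negative, constant and positive parts. Uniqueness holds because $F\langle z\rangle\cap F\langle z^{-1}\rangle=F$.

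The substitution $z\mapsto\zeta z$ preserves the type of each factor. Since $g\in F^\times$, equation \eqref{opt3a} forces $m=0$ and $g=a^p$. But $g=1+\lambda^ps'$, where $s'\in\co_F$ has the same reduction as $s$, and the polynomial $t^p-t-s$ is irreducible over $k(s)$. By \ref{obs2}, $g$ is not a $p$-th power in $F$. This contradiction proves the first assertion. The second follows from it and from \eqref{opt2a}.

\begin{rema}\label{opt4}
By \ref{obs4}, the form $c\,\vartheta$ is realizable on every affine open of $\fX$ with toric coordinates. So the obstruction in \ref{opt3} is global. The gap between the local exponent $0$ and the global exponent $1/(p-1)$ is thus a feature of the correspondence itself, whatever method is used to construct it. Taking products with affine spaces gives examples in every dimension $\geq2p$.
\end{rema}

\end{document}
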